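\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\df}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\title[Diffusion Generated Scheme with Disconnected Targets]{The
Keller--Rubinstein--Sternberg Flow as Limit of the Diffusion Generated Scheme}
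\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The diffusion generated scheme alternates a step of the heat equation with the
nearest point projection onto a target set. Osting and Wang (Math.\ Comp.\ 89
(2020), 515--550) proposed it for fields of orthogonal matrices. This target has
two components of positive dimension, and the expected limit is the
Keller--Rubinstein--Sternberg flow: an interface moving by mean curvature
separates two harmonic map heat flows, which are coupled by a minimal pair
condition and a transmission condition. We prove this convergence in every
dimension, for well-prepared data and as long as the interface is smooth. No
convergence of energies is assumed. For any target made of two disjoint closed
manifolds, the discrete interface converges with a rate and the maps subconverge
to a solution in the sense of De Giorgi. Under a condition on the minimal pairs
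which the orthogonal group satisfies, the whole family converges to the classical
solution whenever there is one. For the orthogonal group the limits remain
distributional solutions past singularities of the maps. The proof starts from
the localized lower bound for the thresholding energy in Kr\"amer's work on the
MBO scheme. We show that the gap in this bound, divided by the square root of the
time step, satisfies an energy dissipation inequality of its own.

\medskip
\noindent\textbf{Mathematical Subject Classification (MSC2020)}:
53E10, 58E20, 65M12 (Primary), 35K55, 49Q20 (Secondary)
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Phase transitions in ordered media often take place between two manifolds of
ground states. A liquid crystal at its transition temperature is either isotropic
or nematic with an arbitrary director, and a field of orthogonal frames can have
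either orientation. Rubinstein, Sternberg and Keller \cite{RSK1,RSK2} studied the
fast reaction, slow diffusion limit of such systems by formal asymptotics. If the
ground states form two disjoint manifolds $N_-$ and $N_+$, one expects an
interface $\Gamma(t)$ that moves by mean curvature and separates two maps
$u_\pm:\Omega_\pm(t)\to N_\pm$ with
\begin{equation}\label{eq:KRS}
\begin{aligned}
\partial_tu_\pm-\Delta u_\pm&\perp T_{u_\pm}N_\pm&&\text{in }\Omega_\pm(t),\\
(u_-,u_+)&\in\M&&\text{on }\Gamma(t),\\
(\partial_\nu u_-,-\partial_\nu u_+)&\perp T_{(u_-,u_+)}\M&&\text{on }\Gamma(t).
\end{aligned}
\end{equation}
Here $\nu$ is the unit normal and $\M$ is the set of \emph{minimal pairs}, the
pairs of points that realize the distance between $N_-$ and $N_+$. The minimal
pair condition and the transmission condition in the last line come from the work
of Lin, Pan and Wang \cite{LPW,LW}.

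A cheap way to simulate such dynamics is to run the heat equation for a short
time $h$, project onto $N=N_-\cup N_+$, and repeat. If $N$ has two points, this is
the scheme of Merriman, Bence and Osher \cite{MBO}. Osting and Wang \cite{OW}
introduced it for the orthogonal group, where the projection is a singular value
decomposition, and proved that it is stable. Formal asymptotics and experiments
in \cite{WOW} indicate that the interface between the two orientations moves by
mean curvature. To our knowledge, convergence as $h\downarrow0$ has remained open,
for this and every other target with two components that are not both points,
even for the interface alone.

Theorem \ref{thm:main} solves this problem up to the first singularity of the
interface. There are three obstacles. The scheme has no comparison principle. The
energy of the maps is smaller than that of the interface by a factor $\sqrt h$, so
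it is invisible in the usual passage to the limit. Finally, the transmission
condition is created in a layer of width $\sqrt h$ in which the iterates jump.

The known convergence results concern either \emph{finite targets} or
\emph{connected targets}. For two points, convergence follows from the comparison
principle \cite{Evans,BG}, and Swartz and Yip \cite{SY} treat smooth flows without
it. The minimizing movement interpretation of Esedo\=glu and Otto \cite{EO} led to
the results \cite{LO16,LO20,LLe,Kr}, which assume that the energies converge.
Fuchs and Laux \cite{FL} verify this assumption for mean convex sets. For spheres
as targets the scheme goes back to \cite{RMXO}. Laux and Yip \cite{LY} prove its
convergence to the harmonic map heat flow, and Koch, Melcher and S\"uli \cite{KMS}
recently treated the half-harmonic flow.

More is known for the \emph{Allen--Cahn equation}. With finitely many wells, Laux
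and Takasao \cite{LT} recently obtained unconditional convergence for a particular
system. With two manifolds of wells, Laux and Liu \cite{LLiu} treat the
nematic--isotropic transition. Liu \cite{Liu} derives the motion of the interface,
the equations in the bulk and the minimal pair condition for a general class of
wells. Fei, Lin, Wang and Zhang \cite{FLWZ} prove convergence to classical
solutions of the full system for orthogonal matrices, using asymptotic expansions
and a spectral estimate. The present result needs neither. It also gives the
transmission condition for targets without any symmetry, for which we know of no
counterpart for the Allen--Cahn equation.

Our starting point is the argument of Kr\"amer \cite{Kr}, which builds on Laux and
Otto \cite{LO20}. He resolves the thresholding energy in the position $x$ and in
the rescaled displacement $z$, bounds its density from below by
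$u(1-u')\ge u-u'$, and moves the difference onto a test function. The resulting
convergence of the densities lets him pass to the limit in De Giorgi's
inequality. We choose the test function from the smooth interface and keep the gap
in the lower bound. De Giorgi's inequality then shows that the gap is of order
$\sqrt h$. After division by $\sqrt h$ the same inequality has a second limit,
which is the energy dissipation inequality for \eqref{eq:KRS}.

Several further ideas are borrowed. The gap is a nonlocal version of the relative
energy of \cite{FHLS,FLS}, and its integrand resembles the nonlocal calibrations
of \cite{Cabre,Pag}. That a relative energy controls the maps in the bulk was
observed for the Allen--Cahn equation in \cite{LLiu,Liu}. Weak-strong uniqueness
is derived from De Giorgi's inequality in \cite{HL}, and for Landau--Lifshitz
equations from the energy inequality in \cite{DS}. The conservation laws for
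symmetric targets are those of \cite{Chen,RSK2,Helein}. The velocity is estimated
with the gradient bound of Bakry and Ledoux \cite{BL}.

Section \ref{sec:main} contains the main result and the propositions from which it
follows. Section \ref{sec:notation} fixes notation, Section \ref{sec:estimates}
collects estimates for Gaussian averages, and Section \ref{sec:proofs} proves the
propositions.

\section{Main Result and Structure of Proof}\label{sec:main}

Let $\T=\R^d/\mathbb Z^d$ with $d\ge2$. Let $N_-,N_+\subset\R^\ell$ be disjoint
compact smooth submanifolds without boundary, possibly points, and
$N=N_-\cup N_+$. Given $h>0$ and $u^0:\T\to N$, the scheme is any measurable choice
\begin{equation}\label{eq:scheme}
u^n(x)\in\argmin_{a\in N}\big|a-(e^{h\Delta}u^{n-1})(x)\big|,\qquad n=1,2,\dots
\end{equation}
Put $\chi^n=\one_{N_+}(u^n)$ and $t_n=nh$, and let $u_h(t)=u^n$, $\chi_h(t)=\chi^n$
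for $t\in[t_n,t_{n+1})$. The scheme commutes with dilations of $\R^\ell$, so we
assume $\dist(N_-,N_+)=1$. For $a,b\in N$ define
\[
\kappa(a,b)=|a-b|^2-|\one_{N_+}(a)-\one_{N_+}(b)|\ge0,
\]
so that $\M=\{(a,b)\in N_-\times N_+:\kappa(a,b)=0\}$.

Throughout, $\Omega_-(t)$ and $\Omega_+(t)$ are disjoint nonempty open sets that
fill $\T$ up to their common boundary $\Gamma(t)$, and $\Gamma(t)$, $0\le t\le T$,
is a smooth mean curvature flow. Let $Q_\pm$ be the space-time domains swept out
by $\Omega_\pm$. Let $s$ be the signed distance to $\Gamma(t)$, positive in
$\Omega_+(t)$, and fix $r_0>0$ such that $s$ is smooth on $\{|s|\le4r_0\}$. There we
set $\nu=\nabla s$ and $V=-\partial_ts$, so that $V+\Delta s=0$ on $\Gamma$. Fix a
smooth vector field $B$ with $B=V\nu$ on $\{|s|\le r_0\}$. Its flow transports
$\Omega_\pm$, and we write $\partial_t^B=\partial_t+B\cdot\nabla$.

A map $u:\T\to N$ is \emph{admissible at time $t$} if its restrictions $u_\pm$ lie
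in $H^1(\Omega_\pm(t);N_\pm)$ and their traces satisfy $(u_-,u_+)\in\M$ a.e.\ on
$\Gamma(t)$. Derivatives of such maps are always taken in the two phases
separately. We write $\|\cdot\|$ for the norm of $L^2(\T)$ and
$\Dir(u)=\|\nabla u\|^2$. A smooth field $Y(x,t,a)\in T_aN$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
|(Y(b)-Y(a))\cdot(b-a)|\le C\kappa(a,b)\qquad\text{for all }a,b\in N
\end{equation}
holds uniformly in $t$ and $x\in\Gamma(t)$. The left-hand side is half the modulus
of the derivative of $\kappa$ along $(Y,Y)$. Hence \eqref{eq:adm} implies that the
flow of $(Y,Y)$ preserves $\M$. We extend $Y$ smoothly to $a\in\R^\ell$ with
compact support, and put
\[
\mathcal Q_Y(u)=\int_\T\Big(\dv B\,|\nabla u|^2
-2\sum_{i,j}\partial_iB_j\,\partial_iu\cdot\partial_ju
+2\nabla u:\nabla[Y(u)]+|Y(u)-(B\cdot\nabla)u|^2\Big)dx .
\]

\begin{definition}[De Giorgi Solution]\label{def:DG}
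A map $u:\T\times[0,T]\to N$ is a De Giorgi solution of \eqref{eq:KRS} with datum
$u^0$ if the following holds.
\begin{enumerate}[a)]
\item One has $u_\pm\in H^1(Q_\pm;N_\pm)$, $\Dir(u)\in L^\infty(0,T)$ and
$u(0)=u^0$, and $u(t)$ is admissible for a.e.\ $t$.
\item There is a defect $0\le\df\in L^\infty(0,T)$ such that for every admissible
$Y$, a constant $C_Y$ and a.e.\ $t$,
\begin{equation}\label{eq:DG}
\Dir(u(t))+\df(t)+\int_0^t\|\partial_tu\|^2
\le\Dir(u^0)+\int_0^t\big(\mathcal Q_Y(u)+C_Y\df\big).
\end{equation}
\end{enumerate}
\end{definition}

\begin{rem}
The term $-\mathcal Q_Y$ is the squared slope of the Dirichlet energy in dual form,
tested with one variation. Indeed, let $U_\pm:\overline{Q_\pm}\to\R^\ell$ be any
smooth maps and $Z=\partial_t^BU-Y(U)$. The transport theorem shows that the
left-hand side below equals
$2\int\nabla U:\nabla Z+\|\partial_tU\|^2-\|\partial_tU-Z\|^2$. Integrating by parts,
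\begin{multline}\label{eq:smooth}
\frac d{dt}\Dir(U)+\|\partial_tU\|^2-\mathcal Q_Y(U)\\
=2\int_\T(\partial_tU-\Delta U)\cdot Z
+2\int_\Gamma(\partial_\nu U_-\cdot Z_--\partial_\nu U_+\cdot Z_+)-\|Z\|^2 .
\end{multline}
Suppose that $\M$ is a manifold and that $U$ is a \emph{classical solution}, that
is, $U_\pm\in C^\infty(\overline{Q_\pm};N_\pm)$ solve \eqref{eq:KRS}. Then both
integrals on the right vanish, so $U$ is a De Giorgi solution with $\df=0$.
\end{rem}

For the converse one needs enough admissible fields:
\begin{itemize}
\item[(H)] $\M$ is a smooth submanifold of $N_-\times N_+$, and every vector tangent
to $\M$ at $(a,b)$ has the form $(Y(a),Y(b))$ for a smooth tangent field $Y$ on $N$
that satisfies \eqref{eq:adm}.
\end{itemize}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $u^0$ be admissible at time $0$.
\begin{enumerate}[(i)]
\item For all $t\in[0,T]$ and all small $h$,
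\[
\int_\T|\chi_h(t)-\one_{\Omega_+(t)}|\,|s|\,dx\le C\sqrt h,\qquad
\int_\T|\chi_h(t)-\one_{\Omega_+(t)}|\,dx\le Ch^{1/4}.
\]
\item Every sequence $h\downarrow0$ has a subsequence along which $u_h(t)\to u(t)$
in $L^2(\T)$, uniformly in $t$. The limit $u$ is a De Giorgi solution with datum
$u^0$.
\item If $X$ is a skew-symmetric matrix with $e^{\sigma X}N=N$ for all
$\sigma\in\R$, then every such limit satisfies
\begin{equation}\label{eq:cons}
\int_0^T\!\!\int_\T\Big(\zeta\,Xu\cdot\partial_tu
+\sum_j\partial_j\zeta\,Xu\cdot\partial_ju\Big)=0
\qquad\text{for all }\zeta\in C^\infty(\T\times[0,T]).
\end{equation}
\item If \textup{(H)} holds and $\bar u$ is a classical solution of \eqref{eq:KRS}
with $\bar u(0)=u^0$, then $\sup_{t\le T}\|u_h(t)-\bar u(t)\|\to0$ as
$h\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:H}
Condition (H) holds in each of the following cases.
\begin{enumerate}
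\item $\M$ is finite. Take $Y=0$.
\item $\M$ is an orbit of a compact connected group of rotations preserving $N$.
Take $Y(a)=Xa$, for which the left-hand side of \eqref{eq:adm} vanishes. This
covers concentric spheres and the nematic--isotropic transition.
\item $\M$ is a submanifold whose projections to $N_-$ and $N_+$ are embeddings,
and $\kappa\ge c\dist^2(\cdot,\M)$ on $N_-\times N_+$. Extend the two components of
a tangent field of $\M$ to $N_-$ and $N_+$. The derivative of $\kappa$ along the
extension vanishes to second order on $\M$, which gives \eqref{eq:adm}.
\end{enumerate}
\end{rem}

\begin{corollary}[The Scheme of Osting and Wang]\label{cor:On}
Let $N=O(m)$, $m\ge2$, and let $u^0$ be admissible. Then \textup{(i)}, \textup{(ii)}
and \textup{(iv)} hold, and the boundary conditions in \eqref{eq:KRS} read
\[
u_-^Tu_+=\mathrm{Id}-2e\otimes e\ \text{ for some unit vector }e,\qquad
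\partial_\nu u_-=\partial_\nu u_+ .
\]
Whether or not a classical solution exists, every limit satisfies
\[
\partial_t u^Tu=\sum_j\partial_j(\partial_ju^Tu),\qquad
\partial_tu\,u^T=\sum_j\partial_j(\partial_ju\,u^T)
\]
in the sense of distributions on all of $\T\times(0,T)$.
\end{corollary}

These identities are the usual weak form of the harmonic map heat flow in each
phase, and across $\Gamma$ they express the transmission condition.

\begin{rem}
Nothing is claimed after the first singularity of $\Gamma$, or for data that are
not admissible. When there is no classical solution, we obtain convergence of the
maps only along subsequences; weak harmonic map flows need not be unique
\cite{Coron}. In that case we prove the distributional equations only in the
directions of symmetries of $N$.
\end{rem}

We now describe the proof. Let $\eps=\sqrt h$ and $G=e^{h\Delta/2}$, let $p_h$ be the
heat kernel of $\R^d$, and put
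\[
E(u)=\frac1\eps\big(\|u\|^2-\|Gu\|^2\big),\qquad w^n=Gu^n,\qquad
\dot w^n=\frac{w^n-w^{n-1}}h .
\]
The first lemma is the observation of \cite{EO}; see \cite{OW} for matrices.

\begin{lemma}[Minimizing Movement Interpretation]\label{lem:mm}
For every measurable $\tilde u:\T\to N$,
\begin{equation}\label{eq:mm}
E(u^n)+h\eps\|\dot w^n\|^2\le\frac1\eps\int_\T\int_{\R^d}
p_h(y-y')|\tilde u(y)-u^{n-1}(y')|^2\,dy'dy-E(u^{n-1}).
\end{equation}
In particular
\begin{equation}\label{eq:apriori}
E(u^n)+h\eps\sum_{j=1}^n\|\dot w^j\|^2\le E(u^0).
\end{equation}
\end{lemma}

Fix $\eta_0\in C_c^\infty((-r_0,r_0);[0,1])$ with $\eta_0(\sigma)=1-\sigma^2$ near $0$
and $\eta_0(\sigma)<1$ for $\sigma\ne0$. Set $\eta=\eta_0(s)$ and $\xi=\eta\nu$. Then
$1-\eta$ is comparable to $s^2$. For a bounded function $f$ and a smooth vector
field $\beta$ write $L_f(\beta)=-\int_\T f\dv\beta$. With $c_0=1/\sqrt\pi$, the
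\emph{relative energy} is
\[
\E_n=E(u^n)-c_0L_{\chi^n}(\xi(t_n)).
\]
It is the gap in the localized lower bound of \cite{Kr}; see Lemma
\ref{lem:scale}a).

\begin{proposition}[Bound on the Relative Energy]\label{prop:bound}
One has $\limsup_{h\downarrow0}\E_0/\eps\le\Dir(u^0)$, and $|\E_n|\le C\eps$ for
$t_n\le T+h$.
\end{proposition}

\begin{proposition}[Compactness]\label{prop:compact}
Part \textup{(i)} of Theorem \ref{thm:main} holds. Every sequence $h\downarrow0$ has
a subsequence along which $u_h(t)\to u(t)$ in $L^2(\T)$ uniformly in $t$, and
$\E_{\lfloor t/h\rfloor}/\eps$ converges weakly-$*$ in $L^\infty(0,T)$ to some
$\mathcal D$. The limit $u$ satisfies Definition \ref{def:DG}a), and
$\df:=\mathcal D-\Dir(u)\ge0$.
\end{proposition}

\begin{proposition}[Second Dissipation Inequality]\label{prop:second}
The functions $u$ and $\df$ of Proposition \ref{prop:compact} satisfy \eqref{eq:DG}.
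\end{proposition}

\begin{proposition}[Conservation Laws]\label{prop:cons}
The limit $u$ of Proposition \ref{prop:compact} satisfies \eqref{eq:cons}.
\end{proposition}

\begin{proposition}[Weak-Strong Uniqueness]\label{prop:ws}
Assume \textup{(H)}. If $\bar u$ is a classical solution and $u$ is a De Giorgi
solution with datum $\bar u(0)$, then $u=\bar u$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:compact} and \ref{prop:second} give (i) and (ii), and
Proposition \ref{prop:cons} gives (iii). In the situation of (iv), Proposition
\ref{prop:ws} identifies every subsequential limit as $\bar u$, so the whole family
converges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:On}]
An orthogonal matrix $R$ with $\det R=-1$ has $\tr R\le m-2$, with equality exactly
for reflections. Hence the two components of $O(m)$ have distance $2$, which we
normalize by a dilation, and the minimal pairs are the pairs $(a,aR)$ with
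$R=\mathrm{Id}-2e\otimes e$. They form one orbit of $SO(m)\times SO(m)$, acting from
the left and from the right. So (H) holds by Remark \ref{rem:H}, and
\eqref{eq:cons} for these two actions gives the distributional identities.

Let $u_+=u_-R$ and $W_\pm=u_\pm^T\partial_\nu u_\pm$. The transmission condition says
$W_+=W_-$ and $RW_+R=W_-$, while $\partial_\nu u_+=\partial_\nu u_-$ says $RW_+=W_-$.
Since $W_\pm$ are skew-symmetric, both statements are equivalent to $W_+=W_-$ and
$W_+e=0$.
\end{proof}

\section{Notation and Prerequisites}\label{sec:notation}

Constants $c,C>0$ and the symbol $O(\cdot)$ may depend on $d$, $N$, $\Gamma$, $u^0$
and the test functions, but not on $h$, which is assumed small. The flow $\Gamma$
extends smoothly a little beyond $T$, so the last time step needs no special care.
Differentiating $|\nabla s|=1$ gives, near $\Gamma$,
\begin{equation}\label{eq:geom}
(\nu\cdot\nabla)\nu=0,\qquad\nu\cdot\nabla V=0,\qquad
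\partial_t\xi=-\eta_0'(s)V\nu-\eta\nabla V .
\end{equation}

Let $\gamma(z)=(4\pi)^{-d/2}e^{-|z|^2/4}$ and $\tilde\gamma(z)=2^{-d}\gamma(z/2)$. Any
polynomial times $\gamma$ is bounded by $C\tilde\gamma$. For a function of $(x,z)$ put
\[
\av f=\frac12\int_\T\int_{\R^d}f(x,z)\gamma(z)\,dz\,dx,
\]
and define $\av f_*$ in the same way with $\tilde\gamma$. We use centered differences
$D_\delta u(x,z)=b-a$, where $a=u(x-\delta z/2)$ and $b=u(x+\delta z/2)$. Then
$\av{|D_\eps u|^2}=\eps E(u)$, and $\av{|D_\eps u|^2}_*\le4\eps E(u)$ by the triangle
inequality.

For $u:\T\to N$ and $\chi=\one_{N_+}(u)$ define the nonnegative densities
\[
\kappa_\delta=\kappa(a,b),\qquad
\omega^0_\delta=|D_\delta\chi|-\eta\sgn(z\cdot\nu)D_\delta\chi,\qquad
\omega_\delta=\kappa_\delta+\omega^0_\delta .
\]
Thus
\begin{equation}\label{eq:omega}
|D_\delta u|^2=\omega_\delta+\eta\sgn(z\cdot\nu)D_\delta\chi,\qquad
\omega^0_\delta\ge(1-\eta)|D_\delta\chi|,\qquad
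\av{\omega_\eps}_*=\av{\omega_{2\eps}} .
\end{equation}
Let $A$ be the set of all $(x,z)$ such that $\chi$ is not constant on the four
points $x\pm\eps z/2$, $x\pm3\eps z/2$. Then $\omega^0_\eps$ vanishes outside $A$, and
$\av{\one_A}\le3\eps E(u)$.

Let $\Phi$ be the standard normal distribution function and $I=\Phi'\circ\Phi^{-1}$.
The function $I$ is symmetric about $1/2$ and increasing on $[0,1/2]$, and
\begin{gather*}
c\sigma(1-\sigma)\le I(\sigma)\le C(\sigma(1-\sigma))^{3/4},\qquad
|(I^2)'(\sigma)|\le C\sqrt\sigma,\\
\int_0^1I=\frac{c_0}2,\qquad\int_0^1\frac{\sigma(1-\sigma)}{I(\sigma)}\,d\sigma=c_0 .
\end{gather*}
Put $\Psi(\sigma)=\frac2{c_0}\int_0^\sigma I$ and, for $w\in\R^\ell$,
\[
F(w)=\tfrac12+\min\{\dist(w,N_-),\tfrac12\}-\min\{\dist(w,N_+),\tfrac12\}\in[0,1].
\]
The open $\frac12$-neighborhoods of $N_\pm$ are disjoint. Hence $F$ is
$1$-Lipschitz, with $F=0$ on $N_-$ and $F=1$ on $N_+$.

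\begin{lemma}\label{lem:kappa}
\begin{enumerate}[a)]
\item For $a,b\in N$ and $y\in T_aN$ one has $|y\cdot(b-a)|\le C|y|\sqrt{\kappa(a,b)}$.
\item The function $\sqrt\kappa$ is Lipschitz on $N\times N$.
\item If $a_0,\dots,a_M\in N$ and $\iota_j=\one_{N_+}(a_j)$, then
\[
\kappa(a_0,a_M)\le CM\sum_{j=1}^M\kappa(a_{j-1},a_j)
+C\Big(\sum_{j=1}^M|\iota_j-\iota_{j-1}|-|\iota_M-\iota_0|\Big).
\]
\item If $Y$ is admissible, then $|(Y(x,t,b)-Y(x,t,a))\cdot D_\eps u|\le C\omega_\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\kappa(\cdot,b)$ is nonnegative on the closed manifold $N$, and its
Hessian is bounded uniformly in $b$. Hence
$|\nabla\kappa(\cdot,b)|^2\le C\kappa(\cdot,b)$, which gives a) and b). If $\iota_j$
changes at most once, b) gives
$\sqrt{\kappa(a_0,a_M)}\le C\sum_j\sqrt{\kappa(a_{j-1},a_j)}$, and c) follows by
Cauchy--Schwarz. Otherwise the last bracket in c) is at least $2$. Part d) is clear
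if $D_\eps\chi=0$. If not, compare $x$ with a nearest point of $\Gamma(t)$. By
\eqref{eq:adm} and a), the left-hand side is at most
$C(\kappa_\eps+|s|\sqrt{\kappa_\eps})\le C(\kappa_\eps+s^2)\le C\omega_\eps$.
\end{proof}

\section{Estimates Involving Gaussian Averages}\label{sec:estimates}

In this section the time is fixed. The first lemma is a quantitative form of the
step in \cite{Kr} that moves the difference onto the test function.

\begin{lemma}\label{lem:move}
Let $P(x,z)$ be a polynomial in $z$ whose coefficients are smooth and supported in
$\{|s|\le r_0\}$. For measurable $f:\T\to[0,1]$ and $0<\delta\le1$,
\[
\av{P\sgn(z\cdot\nu)D_\delta f}=\delta L_f(\beta_P)+O(\delta^3),\qquad
\beta_P=\frac12\int_{\R^d}P\sgn(z\cdot\nu)\,z\,\gamma\,dz .
\]
If $P=\zeta(x)$, then $\beta_P=c_0\zeta\nu$. If $P=\frac12z\cdot Sz-\tr S$ for a
matrix field $S$, then $\beta_P=c_0\big((S+S^T)\nu-(\nu\cdot S\nu)\nu\big)$.
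\end{lemma}

\begin{proof}
By a partition of unity we may assume that there is a smooth matrix field $R$ on
$\T$ which, near the support of $P$, is orthogonal and satisfies $Re_1=\nu$.
Substitute $z=R(x)y$, so that the sign becomes $\sgn y_1$. For fixed $y$ let $Z=Ry$
and $\zeta=P(\cdot,Z)$. If $|\sigma|\|\nabla Z\|_\infty\le\frac12$, then
$\mathrm{id}+\sigma Z$ is a diffeomorphism of $\T$, and
\[
\int_\T\zeta(x)f(x+\sigma Z(x))\,dx=\int_\T f\zeta_\sigma,\qquad
\zeta_\sigma=\frac{\zeta}{\det(\mathrm{Id}+\sigma\nabla Z)}\circ(\mathrm{id}+\sigma Z)^{-1}.
\]
The derivatives of $\zeta_\sigma$ in $\sigma$ are bounded by powers of $1+|y|$, and the
first one equals $-\dv(\zeta Z)$ at $\sigma=0$. The difference of the values at
$\sigma=\pm\delta/2$ is therefore $\delta L_f(\zeta Z)+O(\delta^3(1+|y|)^C)$. If
$\delta\|\nabla Z\|_\infty>1$, then $\delta|y|\ge c$ and the same estimate is trivial.
Now integrate against $\frac12\sgn(y_1)\gamma(y)$.

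For the two formulas, note that under $\gamma$ the components of $z$ are independent
with variance $2$, and that $\EE|z\cdot\nu|=2c_0$ and $\EE|z\cdot\nu|^3=8c_0$. This
gives the first formula and
\[
\EE[(z\cdot Sz)\sgn(z\cdot\nu)z]=4c_0\big((\tr S-\nu\cdot S\nu)\nu+(S+S^T)\nu\big),
\]
which gives the second.
\end{proof}

\begin{lemma}[Change of Scale]\label{lem:scale}
Let $u:\T\to N$ be measurable and $M\in\mathbb N$ with $M\eps\le1$. Then
\begin{enumerate}[a)]
\item $\av{\omega_\eps}=\eps\big(E(u)-c_0L_\chi(\xi)\big)+O(\eps^3)$,
\item $\av{\omega_{M\eps}}\le CM^2\av{\omega_\eps}+C(M\eps)^3$,
\item $\av{\omega_{2\eps}}\le4\av{\omega_\eps}+C\av{\one_A\omega_\eps}+C\eps^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p(\delta)=\av{|D_\delta\chi|}$. Lemma \ref{lem:move} with $P=\eta$ gives
$p(\delta)=\av{\omega^0_\delta}+c_0\delta L_\chi(\xi)+O(\delta^3)$, and a) follows. By the
triangle inequality,
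\[
0\le Mp(\eps)-p(M\eps)=M\av{\omega^0_\eps}-\av{\omega^0_{M\eps}}+O((M\eps)^3).
\]
So both $Mp(\eps)-p(M\eps)$ and $\av{\omega^0_{M\eps}}$ are at most
$M\av{\omega^0_\eps}+C(M\eps)^3$. Lemma \ref{lem:kappa}c), applied to the values of $u$
at $M+1$ points with spacing $\eps z$, gives
\[
\av{\kappa_{M\eps}}\le CM^2\av{\kappa_\eps}+C\big(Mp(\eps)-p(M\eps)\big).
\]
This proves b). For c) take $M=2$. If the three values lie in the same $N_\pm$, then
$\kappa(a_0,a_2)\le2\kappa(a_0,a_1)+2\kappa(a_1,a_2)$. Otherwise both short pairs belong
to $A$, and we use Lemma \ref{lem:kappa}c). Since
$\omega^0_\eps\le\one_A\omega_\eps$, part c) follows.
\end{proof}

The next lemma compares the position of an average with the proportion of the
phase $N_+$ in it. It is essential that the error in a) is linear in $k$.

\begin{lemma}[Averages of Points of $N$]\label{lem:bary}
Let $a$ be a random point of $N$ and $Z$ a standard Gaussian vector in $\R^d$, defined
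on the same probability space. Put $w=\EE a$, $\phi=\mathbb P(a\in N_+)$,
$v=\EE|a-w|^2$ and $k=v-\phi(1-\phi)$. Then $0\le k\le v$ and
\begin{enumerate}[a)]
\item $I(F(w))\le Cv^{3/4}$ and $I(F(w))^2\le I(\phi)^2+Ck\sqrt v$,
\item $|\Psi(F(w))-\Psi(\phi)|\le C\sqrt{kv}$,
\item $|\EE[a\otimes Z]|\le\sqrt k+Cv^{3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With an independent copy $a'$ one has $k=\frac12\EE\kappa(a,a')\ge0$. By symmetry
assume $\phi\le\frac12$, so that $\phi\le2v$. Let $m_\pm$ be the conditional means on
$N_\pm$ and $v_-$ the conditional variance on $N_-$. Then $(1-\phi)^2v_-\le k$.

Let $\pi$ be a smooth map of $\R^\ell$ that equals the nearest point projection onto
$N_-$ near $N_-$. Averaging its Taylor expansion at $m_-$ gives
$|m_--\pi(m_-)|\le Cv_-$. Since $\dist(m_-,N_-)\le\sqrt{v_-}$, either
$\pi(m_-)\in N_-$ or $v_-\ge c$. In both cases $\dist(m_-,N_-)\le Ck$. Next,
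$|a-a'|\le1+\frac12\kappa(a,a')$ on $N_-\times N_+$, so $\phi|m_+-m_-|\le\phi+Ck$. As
$w=m_-+\phi(m_+-m_-)$, we get
\[
F(w)\le\dist(w,N_-)\le\phi+Ck\le Cv .
\]
This implies a), by monotonicity of $I$ if $F(w)\le\phi$ and by the mean value
theorem otherwise.

For $b\in N_-$ one has $|w-b|^2=\EE|a-b|^2-v\ge\phi-v=\phi^2-k$. Hence
$F(w)\ge\phi-\sqrt k$. So $|F(w)-\phi|\le C\sqrt k$, and b) follows because
$\Psi'\le Cv^{3/4}$ between these two values.

For c) write $\EE[a\otimes Z]=\EE[(a-m_-)\otimes Z]$. By Bessel's inequality the event
$\{a\in N_-\}$ contributes at most
$\sqrt{(1-\phi)v_-}\le\sqrt{k/(1-\phi)}\le\sqrt k+Cv$. By H\"older's inequality its
complement contributes at most $C\phi^{3/4}$.
\end{proof}

Let $f:\T\to[0,1]$ and $\phi=Gf$, so that $\phi(x)=\EE f(x+\eps Z)$. For a unit vector
$e$ one has $\eps\,e\cdot\nabla\phi(x)=\EE[(e\cdot Z)f(x+\eps Z)]$. Among functions with
values in $[0,1]$ and given mean, this is largest for the indicator of a half-space,
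where it equals $I(\phi(x))$. This is the bound of \cite{BL}:
\[
\eps\nabla\phi=I(\phi)\,\theta\qquad\text{with }|\theta|\le1 .
\]
If $\phi\equiv0$ or $\phi\equiv1$, we take $\theta=0$.

\begin{lemma}[Transition Profile]\label{lem:profile}
Assume $\int\phi(1-\phi)\le C\eps$, and put
$\mathcal T=\frac1\eps\int\phi(1-\phi)(1-\xi\cdot\theta)\ge0$. For smooth $\zeta$,
\begin{enumerate}[a)]
\item $\frac1\eps\int\phi(1-\phi)-c_0L_f(\xi)=\mathcal T+O(h+\eps\mathcal T)$,
\item $\frac1\eps\int\zeta I(\phi)^2=\frac{c_0}2L_f(\zeta\xi)+O(h+\mathcal T)$,
\item $\int\zeta(\Psi(\phi)-f)=O(h+\eps\mathcal T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be Lipschitz on $[0,1]$ with $g(0)=g(1)=0$. Then
$|g(\sigma)|\le C\sigma(1-\sigma)$, and $\hat g(\sigma)=\int_0^\sigma g/I$ is Lipschitz.
Since $g(\phi)\theta=\eps\nabla\hat g(\phi)$,
\begin{equation}\label{eq:g}
\frac1\eps\int\zeta g(\phi)=\frac1\eps\int\zeta g(\phi)(1-\xi\cdot\theta)
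+L_{\hat g(\phi)}(\zeta\xi).
\end{equation}
The first term on the right is $O(\mathcal T)$. If $g$ is odd about $\frac12$, then
$\hat g(1)=0$ and the second term is $O(\eps)$. So
$\int\zeta g(\phi)=O(h+\eps\mathcal T)$ for odd $g$. Also $\int\zeta(\phi-f)=O(h)$,
because $G\zeta-\zeta=O(h)$. The choice $g=\Psi-\mathrm{id}$ proves c).

If $g$ is even about $\frac12$, then $\hat g-\hat g(1)\,\mathrm{id}$ is odd. By what was
just shown, the last term in \eqref{eq:g} equals
$\hat g(1)L_f(\zeta\xi)+O(h+\eps\mathcal T)$. Take $g(\sigma)=\sigma(1-\sigma)$ and
$\zeta=1$ for a), and $g=I^2$ for b).
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:mm}]
The double integral equals $\|\tilde u-G^2u^{n-1}\|^2$ plus a term independent of
$\tilde u$, so it is smallest for $\tilde u=u^n$. Expanding the square shows that the
right-hand side of \eqref{eq:mm} equals
$E(\tilde u)+\frac1\eps\|G(\tilde u-u^{n-1})\|^2$. This proves \eqref{eq:mm}. The choice
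$\tilde u=u^{n-1}$ gives \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
\emph{Step 1}: The initial energy.

Let $u$ be any map with $u_\pm\in H^1(\Omega_\pm;N_\pm)$. Reflection across $\Gamma$ and a
cutoff give extensions $\hat u_\pm\in H^1(\T;\R^\ell)$ that take values in $N_\pm$ on
$\{|s|<r_0\}$. By Lemma \ref{lem:kappa}b), the function
$\lambda=\sqrt{\kappa(\hat u_-,\hat u_+)}$ is in $H^1(\{|s|<r_0\})$, and
\begin{equation}\label{eq:reflect}
\big|\sqrt{\kappa(u(y),u(y'))}-\lambda(y)\big|\le C|\hat u_+(y')-\hat u_+(y)|
\end{equation}
for $y\in\Omega_-$ and $y'\in\Omega_+$ with $|y-y'|<r_0$. The map $u$ is admissible
exactly when the trace of $\lambda$ vanishes. In that case
$\int_{\{|s|<\sigma\}}\lambda^2\le C\sigma^2\int_{\{|s|<\sigma\}}|\nabla\lambda|^2$.

Take $u=u^0$, fix $z$ and consider $\frac1h\int\kappa_\eps\,dx$. If $\eps|z|<r_0/2$, the
pairs in different phases contribute at most
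\[
C|z|^2\int_{\{|s|<2\eps|z|\}}\big(|\nabla\lambda|^2+|\nabla\hat u_+|^2\big),
\]
which tends to $0$. The contribution of the other pairs is at most $C|z|^2$ and
tends to $\|(z\cdot\nabla)u^0\|^2$. If $\eps|z|\ge r_0/2$, the bound $C|z|^2$ is trivial.
By dominated convergence, $\av{\kappa_\eps}/h\to\Dir(u^0)$. Moreover
$\int|D_\eps\chi^0|\,dx\le\eps\int_\Gamma|z\cdot\nu|$, so that
\[
\av{|D_\eps\chi^0|}\le c_0\eps\,\mathcal H^{d-1}(\Gamma(0))=c_0\eps L_{\chi^0}(\xi(0)).
\]
Hence $\E_0\le\av{\kappa_\eps}/\eps$, which proves the first claim. In particular
$E(u^0)\le C$.

\emph{Step 2}: The slope term.

Let $Y$ be admissible. Write $u=u^{n-1}$, freeze all coefficients at time $t_{n-1}$,
and evaluate them at the midpoint $x$ of a pair unless stated otherwise. Put
\begin{gather*}
S=\tfrac12B\otimes B-\nabla B,\qquad P=\dv B+\tfrac12z\cdot Sz-\tr S,\qquad
\beta=(V\Delta s+\tfrac12V^2)\xi-\eta\nabla V,\\
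\mathcal W=\frac2h\av{(Y(b)-Y(a))\cdot D_\eps u}
+\frac2\eps\av{\big((z\cdot\nabla_x)Y(a)-(z\cdot B)Y(a)\big)\cdot D_\eps u}
+2\av{|Y(a)|^2}.
\end{gather*}
We claim that
\begin{equation}\label{eq:slope}
\frac{E(u^n)-E(u^{n-1})}h+\eps\|\dot w^n\|^2
\le\frac1\eps\av{P\omega_\eps}+\eps\mathcal W+c_0L_{\chi^{n-1}}(\beta)+C\eps^{3/2}.
\end{equation}

In \eqref{eq:mm} let $\tilde u(y+hB(y))$ be the image of $u(y)$ under the time-$h$ flow of
$Y(y,\cdot)$ on $N$. Change variables from $y+hB(y)$ to $y$, and then set
$y=x-\eps z/2$ and $y'=x+\eps z/2$. The kernel becomes
\[
\gamma(z-\eps B(y))\det(\mathrm{Id}+h\nabla B(y))
=\gamma(z)\Big(1+\frac\eps2z\cdot B+\frac h2P+\eps^3P_3\Big)+O(h^2\tilde\gamma(z))
\]
by Taylor expansion in $\eps$. The polynomial $P_3$ is odd in $z$, because the left-hand
side is invariant under $(\eps,z)\mapsto(-\eps,-z)$. The squared difference becomes
\begin{multline*}
|D_\eps u|^2-2hY(a)\cdot D_\eps u+h\eps\,(z\cdot\nabla_x)Y(a)\cdot D_\eps u+h^2|Y(a)|^2\\
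+O\big(h^2(1+|z|^2)(|D_\eps u|+\eps)\big).
\end{multline*}
We multiply the two expansions and integrate. The map $z\mapsto-z$ exchanges $a$ and
$b$. Therefore the odd terms of the kernel drop out against $|D_\eps u|^2$, and
$-2\av{Y(a)\cdot D_\eps u}=\av{(Y(b)-Y(a))\cdot D_\eps u}$. The errors are controlled by
$\av{|D_\eps u|^2}_*\le C\eps$. The right-hand side of \eqref{eq:mm} is thus
\[
E(u)+\frac h\eps\av{P|D_\eps u|^2}+h\eps\mathcal W+O(h\eps^{3/2}).
\]
By \eqref{eq:omega} and Lemma \ref{lem:move},
\[
\frac1\eps\av{P|D_\eps u|^2}=\frac1\eps\av{P\omega_\eps}+L_{\chi^{n-1}}(\beta_{\eta P})+O(h).
\]
On the support of $\eta$, \eqref{eq:geom} gives $\dv B=V\Delta s$,
$(\nabla B+\nabla B^T)\nu=\nabla V$ and $\nu\cdot\nabla B\nu=0$. Hence
$\beta_{\eta P}=c_0\beta$, and \eqref{eq:slope} follows.

\emph{Step 3}: An interpolation by mixtures.

For $t=t_{n-1}+\tau h$ with $\tau\in[0,1]$ and $x\in\T$, apply Lemma \ref{lem:bary} to
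the random point $u^j(x+\eps Z)$. Here $j=n$ with probability $\tau$ and $j=n-1$
otherwise, independently of $Z$. This defines functions $w,\phi,v,k$ of $(x,t)$, which
also depend on $h$. The function $w$ is the piecewise affine interpolation of the
$w^n$, and $\phi=Gf$ with $f=(1-\tau)\chi^{n-1}+\tau\chi^n$. Expanding $\|w\|^2$ and using
\eqref{eq:apriori},
\[
\frac1\eps\int_\T v=(1-\tau)E(u^{n-1})+\tau E(u^n)+\tau(1-\tau)h\eps\|\dot w^n\|^2\le C .
\]
Let $\mathcal T(t)$ be the quantity of Lemma \ref{lem:profile} for $f(t)$ and $\xi(t)$, and
put
\[
\U=\mathcal T+\frac1\eps\int_\T k,\qquad
\mathcal Z=\mathcal T+\frac1\eps\int_\T k\sqrt v,\qquad\psi=\Psi(F(w)).
\]
Then $0\le\mathcal Z\le C\U\le C$. By Lemma \ref{lem:profile}a),
\begin{equation}\label{eq:U}
\U(t)=(1-\tau)\E_{n-1}+\tau\E_n+\tau(1-\tau)h\eps\|\dot w^n\|^2+O(h+\eps\U(t)).
\end{equation}
The inequality $1-\eta\le1-\xi\cdot\theta$, Lemma \ref{lem:bary}b) and Lemma
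\ref{lem:profile}c) give, for smooth $\zeta$,
\begin{equation}\label{eq:coerc}
\int_\T s^2v\le C\eps\U,\qquad
\Big|\int_\T\zeta(\psi-f)\Big|\le C\eps\sqrt\U+Ch .
\end{equation}

\emph{Step 4}: The distance term.

Put $J=\frac1\eps I(F(w))\dv\xi$. Since $|\partial_tF(w)|\le|\partial_tw|$, we can define
$r\ge0$ by
\[
r^2=|\partial_tw|^2-2J\,\partial_tF(w)+J^2,
\]
and then
\begin{equation}\label{eq:r}
r\ge|\partial_tw|-|J|,\qquad r^2\ge|\partial_tw|^2-|\partial_tF(w)|^2 .
\end{equation}
As $c_0\Psi'=2I$, one has
$c_0\,\partial_t\psi\dv\xi=\eps(|\partial_tw|^2+J^2-r^2)$. By Lemma \ref{lem:bary}a) and
Lemma \ref{lem:profile}b),
\[
\eps\|J\|^2\le\frac{c_0}2L_f\big((\dv\xi)^2\xi\big)+C\mathcal Z+Ch .
\]
With $\beta'=\frac12(\dv\xi)^2\xi-\partial_t\xi$ and \eqref{eq:coerc} we obtain
\begin{equation}\label{eq:vel}
-c_0\frac d{dt}L_\psi(\xi)+\eps\|r\|^2
\le\eps\|\partial_tw\|^2+c_0L_f(\beta')+C\big(\mathcal Z+\eps\sqrt\U+h\big).
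\end{equation}

\emph{Step 5}: Conclusion.

Add \eqref{eq:slope} and \eqref{eq:vel}, and integrate over $(0,t_m)$. The terms
$\eps\|\partial_tw\|^2$ cancel. At the times $0$ and $t_m$, \eqref{eq:coerc} lets us replace
$\psi$ by $\chi^0$ and $\chi^m$. Since $f-\chi_h=\tau(\chi^n-\chi^{n-1})$, a summation by
parts lets us replace $L_f(\beta'(t))$ by $L_{\chi^{n-1}}(\beta'(t_{n-1}))$, with a total
error $O(h)$.

By \eqref{eq:geom}, $\beta+\beta'=\rho\nu$ with
\[
\rho=\eta\big(V\Delta s+\tfrac12V^2+\tfrac12(\eta_0'+\eta\Delta s)^2\big)+\eta_0'V
=\tfrac12(V+\Delta s+\eta_0')^2+O(s^2)=O(s^2).
\]
The last equality is where the motion by mean curvature enters. Lemma \ref{lem:move}
with $P=\rho$, together with \eqref{eq:omega}, gives
$|L_{\chi^{n-1}}(\rho\nu)|\le\frac C\eps\av{\one_A\omega_\eps}+Ch$. Altogether,
\begin{multline}\label{eq:master}
\E_m+\eps\int_0^{t_m}\|r\|^2\le\E_0+\int_0^{t_m}\Big(\frac1\eps\av{P\omega_\eps}
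+\eps\mathcal W+\frac C\eps\av{\one_A\omega_\eps}+C\mathcal Z\Big)dt\\
+C\eps\Big(\eps+\U(0)+\U(t_m)+\int_0^{t_m}\U\Big)^{1/2}.
\end{multline}
Here and below, $\omega_\eps$, $A$, $P$ and $\mathcal W$ are formed with $u_h(t)$ and with
coefficients frozen at the preceding grid time.

Now take $Y=0$. The last term in \eqref{eq:master} is $O(\eps)$, because $\U\le C$. By
Lemma \ref{lem:scale}, $\E_n\ge-Ch$ and $\frac1\eps\av{\omega_\eps}_*\le C(\E_n+\eps)$ for
the iterate $u^n$. By \eqref{eq:U} and \eqref{eq:apriori},
$\int_0^{t_m}\U\le Ch\sum_{n\le m}(\E_n+\eps)$. So the right-hand side of
\eqref{eq:master} is at most $C\eps+Ch\sum_{n\le m}(\E_n+\eps)$. The discrete Gr\"onwall
lemma gives $\E_n\le C\eps$. For later use we record the consequences
\begin{equation}\label{eq:bounds}
\U(t_n)\le C\eps,\qquad\int_0^T\U\le C\eps,\qquad
\sup_t\av{\omega_\eps}_*\le Ch,\qquad\int_0^T\|r\|^2\le C. \qedhere
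\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
In Fourier variables one sees that $\|u-Gu\|^2\le\eps E(u)$. With \eqref{eq:apriori} this
gives
\begin{equation}\label{eq:close}
\|u_h(t)-w(t)\|^2\le C\eps,\qquad
\|\chi^n-\chi^{n-1}\|_{L^1}\le\|u^n-u^{n-1}\|^2\le C\eps .
\end{equation}

\emph{Step 1}: The interface.

Let $g=\Psi(G\chi^n)$. Then $\|g-\chi^n\|_{L^1}\le C\av{|D_\eps\chi^n|}\le C\eps$ and
$|\nabla g|\le\frac C\eps I(\phi)^2\le\frac C\eps v$. So $\int s^2|\nabla g|\le C\eps$ by
\eqref{eq:coerc} and \eqref{eq:bounds}. On each connected component $O$ of
$\T\setminus\Gamma(t_n)$ there is a constant $c_O$ with
\[
\int_O|s|\,|g-c_O|\le C\int_Os^2|\nabla g|\le C\eps .
\]
To see this, apply the Poincar\'e inequality on $O\cap\{|s|>r_0\}$, and on each normal
segment use
\[
\int_0^{2r_0}\sigma|y(\sigma)|\,d\sigma\le C\int_0^{2r_0}\sigma^2|y'(\sigma)|\,d\sigma
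+C\int_{r_0}^{2r_0}|y(\sigma)|\,d\sigma .
\]
The constants are uniform in time, because the domains evolve smoothly. Since $\chi^n$
takes only the values $0$ and $1$, we may take $c_O\in\{0,1\}$. By \eqref{eq:close} this
value cannot change from one step to the next, so it is the initial one. This proves
the first estimate of Theorem \ref{thm:main}(i) at grid times, and hence at all times.
The second follows by splitting the integral at $|s|=\sqrt\eps$.

\emph{Step 2}: Strong convergence.

Let $K\subset\T\times[0,T]$ be a closed cylinder that does not meet the interfaces. By
\eqref{eq:coerc} and \eqref{eq:bounds}, $\int_Kv\le C_Kh$. So $v^{3/4}/\eps$ is bounded in
$L^2(K)$ and tends to $0$ in $L^1(K)$. Hence it tends weakly to $0$ in $L^2(K)$. Lemma
\ref{lem:bary} and \eqref{eq:r} give
\begin{equation}\label{eq:derivs}
|\nabla w|\le\frac{\sqrt k}\eps+\frac{Cv^{3/4}}\eps,\qquad
|\partial_tw|\le r+\frac{Cv^{3/4}}\eps .
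\end{equation}
Thus $w$ is bounded in $H^1(K)$. By Rellich's theorem and equicontinuity in time, a
subsequence converges in $L^2$ on the time slices of every such $K$, uniformly in $t$.
The maps are bounded, so \eqref{eq:close} shows that $u_h(t)\to u(t)$ in $L^2(\T)$
uniformly in $t$. In particular $u(0)=u^0$. By Step 1, $u\in N_\pm$ a.e.\ in $Q_\pm$.

Multiply the second inequality in \eqref{eq:derivs} by $|\partial_tu|$, pass to the limit,
and exhaust $Q_\pm$ by cylinders. For every $t\le T$ this gives
\begin{equation}\label{eq:lsc1}
\int_0^t\|\partial_tu\|^2\le\liminf_{h\downarrow0}\int_0^t\|r\|^2\le C .
\end{equation}
Choose a constant $0<c\le1$ with $c\sqrt v\le1$. Since
$\sqrt k\le\sqrt{k(1-c\sqrt v)}+v$, the first inequality in \eqref{eq:derivs} gives in the
same way
\begin{equation}\label{eq:lsc2}
\int_0^t\Dir(u)\le\liminf_{h\downarrow0}\frac1h\int_0^t\!\int_\T k(1-c\sqrt v).
\end{equation}
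Passing to a further subsequence, we obtain the weak-$*$ limit $\mathcal D$.

\emph{Step 3}: Difference quotients.

Put $q_h=\one_{A^c}D_\eps u_h/\eps$ and $q=(z\cdot\nabla)u$. Outside $A$ one has
$\omega_\eps=|D_\eps u_h|^2$, so $q_h$ is bounded in $L^2(\tilde\gamma\,dz\,dx\,dt)$ by
\eqref{eq:bounds}. Over a cylinder $K$ the full quotient $D_\eps u_h/\eps$ is bounded in
this space, by \eqref{eq:omega}, and it converges to $q$ in distributions. Since
$\one_A\to0$ in measure, it follows that $q_h\rightharpoonup q$ in
$L^2(\tilde\gamma\,dz\,dx\,dt)$. Define
\[
\sigma_h=|q_h-q|^2+\frac1h\one_A\omega_\eps,\qquad\text{so that}\qquad
\frac{\omega_\eps}h=\sigma_h+2q\cdot(q_h-q)+|q|^2 .
\]
One has $\av{|q|^2}=\Dir(u)$ and $\av{|q|^2}_*=4\Dir(u)$. By Lemma \ref{lem:scale}a), the
integral of $\av{\sigma_h}$ over any time interval converges to that of
$\df=\mathcal D-\Dir(u)$. Thus $\df\ge0$ and $\Dir(u)\in L^\infty(0,T)$. Lemma
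\ref{lem:scale}c) then gives
\begin{equation}\label{eq:defect}
\limsup_{h\downarrow0}\int_0^t\av{\sigma_h}_*\le C\int_0^t\df .
\end{equation}

We also note the following. If $\Xi(x,t,z,a)\in T_aN$ is continuous and
$|\Xi|\le C(1+|z|)$, then
\begin{equation}\label{eq:linear}
\int_0^t\frac1\eps\av{\Xi(a)\cdot D_\eps u_h}\to\int_0^t\av{\Xi(u)\cdot q}.
\end{equation}
Outside $A$ this is a product of a strongly and a weakly convergent sequence. On $A$,
Lemma \ref{lem:kappa}a) and \eqref{eq:bounds} bound the integrand by
$C\av{(1+|z|)^2\one_A}^{1/2}$, which tends to $0$. The same argument allows $\Xi$ to depend
on $h$, if it converges locally uniformly and obeys the same bound.

\emph{Step 4}: Minimal pairs.

Fix a small $\delta>0$ and take $M=\lceil\delta/\eps\rceil$ in Lemma \ref{lem:scale}b). In
the limit, $u(t)$ satisfies $\av{\kappa_\delta}\le C\delta^2$. For a.e.\ $t$ one has
$u_\pm(t)\in H^1$, so \eqref{eq:reflect} applies. If $-\delta<s(y)<0$ and
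$|z-2\nu(y)|<\frac12$, then $y'=y+\delta z$ lies in $\Omega_+$. Squaring
\eqref{eq:reflect} and integrating over these $y$ and $z$ gives
$\int_{\{-\delta<s<0\}}\lambda^2\le C\delta^2$, with $C$ independent of $\delta$. Divide by
$\delta$ and let $\delta\downarrow0$. The trace of $\lambda$ vanishes, so $u(t)$ is
admissible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:second}]
Fix $t$ and an admissible $Y$. Divide \eqref{eq:master} by $\eps$, with
$m=\lfloor t/h\rfloor$. By \eqref{eq:bounds} the last term tends to $0$. The datum is
handled by Proposition \ref{prop:bound}, and the term with $r$ by \eqref{eq:lsc1} on
intervals $(0,t')$ with $t'<t$. By Lemma \ref{lem:kappa} and \eqref{eq:bounds},
$\av{P\omega_\eps}/h$ and $\mathcal W$ are bounded, so on the right-hand side we may
integrate up to $t$.

\emph{Step 1}: The error terms.

By \eqref{eq:defect}, $\limsup\frac1h\int_0^t\av{\one_A\omega_\eps}\le C\int_0^t\df$. Next,
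\[
c\,\mathcal Z\le\U-\frac1\eps\int_\T k(1-c\sqrt v).
\]
By \eqref{eq:U}, \eqref{eq:apriori} and \eqref{eq:bounds},
$\frac1\eps\int_0^t\U\to\int_0^t\mathcal D$. Together with \eqref{eq:lsc2} this gives
$\limsup\frac1\eps\int_0^t\mathcal Z\le C\int_0^t\df$.

\emph{Step 2}: The quadratic terms.

Let $H_h=\int_0^1D_aY(x,a+\sigma(b-a))\,d\sigma$. These matrices are bounded and converge in
measure to $D_aY(x,t,u)$. Using Lemma \ref{lem:kappa}d) on $A$,
\[
\frac1h\Big(P\omega_\eps+2(Y(b)-Y(a))\cdot D_\eps u_h\Big)
=q_h\cdot(P+2H_h)q_h+O\Big(\frac{1+|z|^2}h\one_A\omega_\eps\Big).
\]
Write $q_h=q+(q_h-q)$. The mixed terms vanish in the limit by weak convergence. The terms
quadratic in $q_h-q$ and the error are $O((1+|z|^2)\sigma_h)$, so \eqref{eq:defect} controls
them. What remains converges to the time integral of
\[
\av{q\cdot(P+2D_aY)q}=\int_\T\Big(\dv B\,|\nabla u|^2
+2\sum_{i,j}S_{ij}\,\partial_iu\cdot\partial_ju
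+2\sum_j\partial_ju\cdot D_aY\,\partial_ju\Big).
\]

\emph{Step 3}: Conclusion.

By \eqref{eq:linear} and the strong convergence of $u_h$, the other two terms of $\mathcal W$
converge, after integration in time, to
\[
\int_\T\Big(2\sum_j(\partial_{x_j}Y)(u)\cdot\partial_ju-2Y(u)\cdot(B\cdot\nabla)u+|Y(u)|^2\Big).
\]
The sum of the last two displays is $\mathcal Q_Y(u)$. Hence for every $t$,
\[
\limsup_{h\downarrow0}\frac{\E_{\lfloor t/h\rfloor}}\eps+\int_0^t\|\partial_tu\|^2
\le\Dir(u^0)+\int_0^t\big(\mathcal Q_Y(u)+C_Y\df\big).
\]
By Fatou's lemma, the weak-$*$ limit $\mathcal D=\Dir(u)+\df$ of a bounded sequence is a.e.\
at most its pointwise upper limit. This proves \eqref{eq:DG}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cons}]
The function $\sigma\mapsto|e^{\sigma X}u^n-G^2u^{n-1}|^2$ is smallest at $\sigma=0$, so
$Xu^n\cdot G^2u^{n-1}=0$. Multiply by $\zeta(\cdot,t_n)$, integrate, and use
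$G^2u^{n-1}=G^2u^n-hG\dot w^n$. Since $Xa\cdot b$ is antisymmetric in $a$ and $b$, this gives
\[
-\av{D_\eps\zeta\;Xa\cdot D_\eps u^n}=\int_\T\zeta Xu^n\cdot G^2u^n
=h\int_\T G(\zeta Xu^n)\cdot\dot w^n .
\]
Sum over $n$. By \eqref{eq:linear}, the left-hand side converges to
$-\int_0^T\!\int_\T\sum_j\partial_j\zeta\,Xu\cdot\partial_ju$.

On the right, $G(\zeta Xu^n)=\zeta Xw^n+O(\eps)$ uniformly, and
$\eps\int_0^T\|\partial_tw\|\le C\sqrt\eps$ by \eqref{eq:apriori}. On $(t_{n-1},t_n)$ one has
$Xw^n\cdot\dot w^n=Xw\cdot\partial_tw=:j_h$. It remains to show that
$j_h\rightharpoonup Xu\cdot\partial_tu$ in $L^2(\T\times(0,T))$.

This convergence holds on every cylinder away from the interfaces, by Step 2 of the proof of
Proposition \ref{prop:compact}. So it suffices to bound $j_h$ in $L^2(\T\times(0,T))$. The
rotations $e^{\sigma X}$ preserve $N_-$ and $N_+$, and hence $F$. Thus, for every $\alpha\in\R$,
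\[
F(w+\sigma\partial_tw)=F\big(e^{-\sigma\alpha X}(w+\sigma\partial_tw)\big),
\qquad\text{so}\qquad|\partial_tF(w)|\le|\partial_tw-\alpha Xw| .
\]
By \eqref{eq:r}, $r^2\ge2\alpha j_h-\alpha^2|Xw|^2$. The choice $\alpha=cj_h$ gives
$|j_h|\le Cr$, and \eqref{eq:bounds} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ws}]
\emph{Step 1}: There is an admissible $Y$ with $Y(x,t,\bar u)=\partial_t^B\bar u$ in both phases.

By (H) and compactness, finitely many fields $Y_i$ satisfying \eqref{eq:adm} span all tangent
spaces of $\M$. On the interface, $\partial_t^B(\bar u_-,\bar u_+)$ is tangent to $\M$. So it
equals $(Y^0(\bar u_-),Y^0(\bar u_+))$ for a field $Y^0=\sum_i\alpha_i(x,t)Y_i$ with smooth
$\alpha_i$. The differences $y_\pm=\partial_t^B\bar u_\pm-Y^0(\bar u_\pm)$ are tangent to $N$ at
$\bar u_\pm$ and vanish on the interface. Extend each of them smoothly to $\T\times[0,T]$. For
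$a\in N_\pm$, let $Y(x,t,a)$ be $Y^0(x,t,a)$ plus the orthogonal projection of $y_\pm(x,t)$ onto
$T_aN$.

\emph{Step 2}: Expansion around $\bar u$.

Put
\[
\mathcal J_t(U)=\Dir(U(t))-\Dir(U(0))+\int_0^t\big(\|\partial_tU\|^2-\mathcal Q_Y(U)\big),
\]
and let $e=u-\bar u$. By \eqref{eq:smooth}, $\mathcal J_t(\bar u)=0$. The integrand of
$\mathcal Q_Y$ is a polynomial of degree two in $\nabla U$, with coefficients smooth in $U$. Since
$e$ and $\nabla\bar u$ are bounded, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\mathcal J_t(u)\ge\mathcal J_t'(\bar u)e+\|\nabla e(t)\|^2+\int_0^t\|\partial_te\|^2
-C\int_0^t\|e\|_{H^1}^2 .
\end{equation}

Let $\mathbf n=\partial_t\bar u-\Delta\bar u$ and
$\mathbf g=(\partial_\nu\bar u_-,-\partial_\nu\bar u_+)$. On $\Gamma$ we read $e$ as the pair
$(e_-,e_+)$, and $D_aY=D_aY(\bar u)$ acts on each entry. Suppose first that $e$ is smooth with
$e(0)=0$. Since $Z=0$ for $U=\bar u$, differentiating \eqref{eq:smooth} gives
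\[
\mathcal J_t'(\bar u)e=2\int_0^t\Big(\int_\T\mathbf n\cdot(\partial_t^Be-D_aYe)
+\int_\Gamma\mathbf g\cdot(\partial_t^Be-D_aYe)\Big).
\]
By the transport theorem,
\begin{equation}\label{eq:firstvar}
\mathcal J_t'(\bar u)e=2\Big(\int_\T\mathbf n\cdot e+\int_\Gamma\mathbf g\cdot e\Big)(t)
-2\int_0^t\Big(\int_\T\mathbf n^*\cdot e+\int_\Gamma\mathbf g^*\cdot e\Big),
\end{equation}
where
\[
\mathbf n^*=\partial_t^B\mathbf n+(D_aY)^T\mathbf n+(\dv B)\mathbf n,\qquad
\mathbf g^*=\partial_t^B\mathbf g+(D_aY)^T\mathbf g+(\dv_\Gamma B)\mathbf g .
\]
By density in $H^1(Q_\pm)$, formula \eqref{eq:firstvar} holds for $e=u-\bar u$ and a.e.\ $t$.

\emph{Step 3}: The first variation is of second order.

By \eqref{eq:KRS}, $\mathbf n$ is normal to $N$ and $\mathbf g$ is normal to $\M$. The same is
true of $\mathbf n^*$ and $\mathbf g^*$. Indeed, along a trajectory $x(t)$ of $B$, the map $\bar u$
solves $\dot a=Y(x(t),t,a)$. This equation preserves $N$, so its linearization $\dot y=D_aYy$
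transports the tangent spaces of $N$. For tangent solutions $y$,
\[
0=\frac d{dt}(\mathbf n\cdot y)=\big(\partial_t^B\mathbf n+(D_aY)^T\mathbf n\big)\cdot y .
\]
Along trajectories in $\Gamma$ the equation for pairs preserves $\M$, and the same argument
applies to $\mathbf g$.

If two points lie on a compact smooth submanifold, the normal component of their difference is
bounded by $C$ times its squared length. As $u(t)$ is admissible, every integrand in
\eqref{eq:firstvar} is therefore $O(|e|^2)$. With the trace inequality
$\int_\Gamma|e|^2\le\sigma\|\nabla e\|^2+C_\sigma\|e\|^2$ we obtain
\[
|\mathcal J_t'(\bar u)e|\le\tfrac12\|\nabla e(t)\|^2+C\|e(t)\|^2+C\int_0^t\|e\|^2_{H^1}.
\]

\emph{Step 4}: Conclusion.

Inequality \eqref{eq:DG} reads $\mathcal J_t(u)+\df(t)\le C\int_0^t\df$. With \eqref{eq:taylor}
and Step 3,
\[
\tfrac12\|\nabla e(t)\|^2+\df(t)+\int_0^t\|\partial_te\|^2
\le C\|e(t)\|^2+C\int_0^t\big(\|e\|_{H^1}^2+\df\big).
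\]
Since $e(0)=0$, the transport theorem and Young's inequality give, for every $\sigma>0$,
\[
\|e(t)\|^2\le\sigma\int_0^t\|\partial_te\|^2+C_\sigma\int_0^t\|e\|_{H^1}^2 .
\]
For small $\sigma$ these two estimates show that the bounded function
$\Lambda=\|e\|_{H^1}^2+\df$ satisfies $\Lambda(t)\le C\int_0^t\Lambda$ for a.e.\ $t$. Hence
$\Lambda=0$ and $u=\bar u$.
\end{proof}

\end{document}
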